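\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{Nearly Normal Heat Conduction in a One-Dimensional Chain of Hard Discs with Rough Substrate Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
A deterministic chain of equal hard particles in a periodic on-site potential is considered. Its heat conductivity has been predicted to converge, on the basis of a random phase assumption and of simulations. We prove an upper bound that holds in the infinite chain, at fixed density and without noise. Let the diameter not be a multiple of the period, and let $g(t)$ tend to infinity arbitrarily slowly. Then every continuous periodic potential can be uniformly approximated by one for which the Green--Kubo conductivity accumulated up to time $t$ is $o(g(t))$, at all temperatures and pressures. The bound has the predicted $T^{5/2}$ form. For a generic continuous potential, ballistic transport and power-law divergence are excluded. Convergence of the conductivity itself is not proved.
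\end{abstract}

\section{Introduction}

Whether mechanics alone produces a finite heat conductivity has been debated since the computer experiment of Fermi, Pasta and Ulam \cite{fpu}. The accepted picture in one dimension has three cases \cite{llp,dhar}. Integrable chains conduct ballistically. In most chains with conserved momentum the conductivity diverges as a power. Chains with an on-site potential should conduct normally, as simulations of the ding-a-ling model and its relatives suggest \cite{casati,prosen}. Little of this picture has been proved \cite{blr}.

Gendelman and Savin \cite{gs} proposed a particularly simple test case: equal hard particles of diameter $d$ in a periodic potential $U$. For $d=0$ it is integrable. For $d>0$ each collision changes the energies of the quasiparticles by $\pm[U(x+d)-U(x)]$. They assumed that successive collision points are uncorrelated modulo the period and obtained, at high temperature and for unit period,
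\begin{equation}
\kappa\sim\frac{T^{5/2}}{F},\qquad F=\int_0^1[U(x+d)-U(x)]^2dx .
\label{gs}
\end{equation}
Their simulations agree with this estimate. Later studies of hard rods in external fields are numerical or hydrodynamic \cite{cao,bagchi,biagetti}, concern conserved quantities in a harmonic trap \cite{singh}, or add random backscattering \cite{lopez}. We know of no proof, for any continuous periodic potential, that transport in this chain is even slower than ballistic.

The rigorous results for other chains that are closest to ours use an extra ingredient. It may be a noise \cite{bo}, a weak coupling limit \cite{dl}, a restriction to times polynomial in the inverse coupling \cite{drh}, or an external chaotic force that becomes faster as the system grows \cite{clo}.

We show that for a dense set of continuous potentials the finite-time conductivity of the hard-particle chain grows more slowly than any function prescribed in advance. The potential is fixed before time tends to infinity, and the only randomness is in the initial state. The potentials have ripples on infinitely many scales. For each scale we prove the required form of the random phase assumption up to a very long time, after which finer scales take over.

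Several ideas are borrowed. The kick mechanism and the trapping of slow quasiparticles are those of \cite{gs}. Splitting a flux into forward and backward martingale parts is due to Lyons and Zheng \cite{lz}. The use of unexplored parts of a random medium is familiar from \cite{kp}, the cluster construction of the dynamics from \cite{sinai}, and successive approximation and category arguments from \cite{ak,kms}. The new steps are an exact decomposition of the collisional heat flux, and a deformation of the substrate that delays one particle while leaving all earlier collisions unchanged.

\section{Description of the model}

Particles of unit mass and diameter $d$ move on the line in a continuous potential $U$ of period 1. We put $k_B=1$, $\beta=1/T$. The Hamiltonian is
$$
H=\sum_n\Big(\frac{v_n^2}{2}+U(x_n)\Big),\qquad r_n=x_{n+1}-x_n-d\ge0 .
$$
When the gap $r_n$ closes (a collision on bond $n$), the two particles exchange velocities. For integer $d$ the substitution $x_n\to x_n-nd$ gives the integrable case $d=0$. We therefore assume that $d$ is not an integer. All constants in this section are uniform over potentials with a given bound on $|U|$.

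\paragraph{Flights.}
The motion of a particle between two successive collisions is called a \emph{flight}. A flight of energy $E$ obeys $\dot x=\pm\sqrt{2(E-U(x))}$ and turns at the ends of its \emph{orbit}, a component of $\{U<E\}$. No derivative of $U$ is needed. Put
$$
Z(E)=\int_{[0,1]\cap\{U<E\}}(E-U(x))^{-3/4}dx .
$$
The integral of $Z$ over a bounded range of $E$ is bounded. By H\"older's inequality, a part of an orbit of length $h\le1$ is crossed in time at most
\begin{equation}
h^{1/3}Z(E)^{2/3}.
\label{holder}
\end{equation}
So flights are defined for almost all $E$. If $\tau$ is the time along the orbit, then $dx\,dv=dE\,d\tau$.

At fixed energies a finite system moves by translation in the variables $\tau_n$, and its contact surfaces are $C^1$ at transversal contacts. The usual facts for billiards \cite{cfs} therefore apply. Lebesgue measure is invariant, the mean collision rate equals the flux through the contact surface, and almost every trajectory has finitely many collisions in finite time, all binary and transversal.

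\paragraph{Equilibrium.}
In the Gibbs state $\mu$ at temperature $T$ and pressure $P>0$, the particles $m,\dots,n$ (with $x_m$ taken in $[0,1)$) have density proportional to
\begin{equation}
\psi_-(x_m)\,\psi_+(x_n)\,e^{-\beta H_{m,n}-\beta P(x_n-x_m)} .
\label{gibbs}
\end{equation}
Here $H_{m,n}$ is their energy, and $\psi_\pm$ are the positive periodic eigenfunctions of
$$
\psi\mapsto\int_0^\infty e^{-\beta Pr}\,(e^{-\beta U}\psi)\big(x\pm(d+r)\big)\,dr .
$$
On the circle these operators have kernels bounded above and below. Hence $\psi_\pm$ are Lipschitz and bounded above and below, and $x_n$ mod 1 is an exponentially mixing Markov chain. Given the particles to its left, each gap has a density comparable to $e^{-\beta Pr}$. The constants depend only on $\beta\max|U|$ and $\beta P$.

For a collision $c$ let $x$ and $x+d$ be the positions of the two particles, and let $v_1>v_2$ be their incoming velocities. Put $p=v_1-v_2$. For collisions on one bond during $(0,t]$,
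\begin{equation}
\mathbf E\sum_cf(c)=t\int f\,d\nu .
\label{flux}
\end{equation}
The flux measure $\nu$ is $p$ times the Gibbs density at contact. Under $\nu$ the velocities are independent of the positions, and $x$ mod 1 and the two adjacent gaps have a joint density bounded by a constant times the product of exponentials.

The \emph{$L$-box} is the dynamics in which the particles with $|n|>L$ are frozen and act as walls. Reflections at the walls are regarded as turning points, not collisions. This dynamics preserves $\mu$, and (\ref{flux}) holds in it.

\begin{lemma}
As $L\to\infty$ the box dynamics converge almost surely to a dynamics preserving $\mu$. The trajectories on $[0,t]$ of the particles $|n|\le L/2$ differ from those in the $L$-box with probability at most $Ce^{-c\ln^2L}$.

Let $Y_n$ be the translates of a functional of the trajectories of four consecutive particles on $[0,t]$, with fourth moment bounded in the chain and in all boxes. Then the box versions of $Y_0$ converge in $L^2$, and $|\Cov(Y_0,Y_n)|\le Cn^{-2}$ for $n\ne0$. The constants depend on the functional only through the moment bound.
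\end{lemma}

\begin{proof}
By stationarity and Jensen's inequality, the path length $\int_0^t|v_n|\,ds$ has a Gaussian tail in every box. Take $c_1$ small. Except with probability $Ce^{-c\sqrt L}$, on each side there is an initial gap longer than $2c_1\ln L$ with $L/2<|n|<L$. Except with probability $CLe^{-c\ln^2L}$, no particle with $|n|\le L$ travels a distance $c_1\ln L$, either in the $L$-box or in a given larger box. Then the two gaps stay open, and the particles between them move identically in both boxes. The Borel--Cantelli lemma gives the first part.

For the second part, replace $Y_0$ and $Y_n$ by their versions in boxes of size $|n|/3$. Use the Cauchy--Schwarz inequality for the error and exponential mixing for the rest.
\end{proof}

\paragraph{Conductivity.}
A collision passes the energy $J=(v_1^2-v_2^2)/2$ from left to right. Let $X_n$ be the sum of $J$ over the collisions on bond $n$ during $(0,t]$. It equals the energy lost by the particles between this bond and the nearest gap on the left that stays open. By the proof of Lemma 1, all its moments are bounded. With $\ell$ the mean spacing, define
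$$
\kappa(t)=\frac{\ell^2}{2T^2t}\lim_{N\to\infty}\frac1N\Var\sum_{n=1}^NX_n .
$$
In terms of the heat flux autocorrelation function $C(s)$ of \cite{gs}, this is $\int_0^t(1-s/t)C(s)\,ds$. Ballistic transport means $\kappa(t)\sim t$, and anomalous transport means $\kappa(t)\sim t^\alpha$ with $0<\alpha<1$.

\begin{theorem}
Let $d>0$ not be an integer, let $V$ be continuous with period 1, and let $0<\delta\le1$. There is $j_0$ with the following property. For any increasing sequence of times $t_k$, and any increasing sequence of compact sets $\mathcal K_k\subset(0,\infty)^2$, there is a continuous periodic $U$ with $\max|U-V|<\delta$ such that
\begin{equation}
\kappa(t)\le C\,T^{5/2}\,16^k\qquad\text{for }k\ge j_0,\quad1\le t\le t_k,\quad(T,P)\in\mathcal K_k .
\label{main}
\end{equation}
The constant $C$ depends only on $d$, $\max|V|$, $T$ and $P$, and is locally bounded in $(T,P)$. For $T\ge1$ it depends on $T$ and $P$ only through $P/T$.
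\end{theorem}

The ripples of levels $j\ge k$ constructed below have amplitude of order $4^{-k}$. Their mean square kick is of order $16^{-k}$. Thus (\ref{main}) is the estimate (\ref{gs}), as an upper bound, with $F$ computed from these ripples. Since the times $t_k$ are arbitrary, there are two consequences. In both, $g$ is any positive function tending to infinity.

\begin{corollary}
The potentials for which $\kappa(t)=o(g(t))$ at all $T,P>0$ are dense among continuous periodic functions.
\end{corollary}

\begin{corollary}
The potentials for which $\liminf_{t\to\infty}\kappa(t)/g(t)=0$ at all $T,P>0$ contain a dense $G_\delta$ set. In particular, for a generic continuous potential the Drude weight $\lim\kappa(t)/t$ is zero, and no bound $\kappa(t)\ge ct^\alpha$ with $c,\alpha>0$ holds for all large $t$.
\end{corollary}

\section{Analytical study}

\paragraph{The substrate.}
Put $\lambda_j=2^{-j}$ and $\eta_j=4^{-j}$. Let $\rho(u)\propto\exp[-1/(u(1-u))]$ be a probability density on $(0,1)$. Set $S=\rho'/\rho$ on $(0,1)$ and $S=0$ elsewhere. All moments of $S$ under $\rho$ are finite.

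The profile $w_j$ is a continuous function of period 1 with $w_j(0)=0$. It rises from 0 to 1, makes a spike from 1 to 3 and back, and returns to 0. The spike has width $\epsilon_j$. Off the spike the values of $w_j$ are distributed with density $\rho$.

Take an auxiliary circle with coordinate $\xi$ and divide it into $q$ equal arcs, shorter than $\operatorname{dist}(d,\mathbb Z)/4$. On the successive arcs put $u_j(\xi)=w_j(\omega\xi)$, with frequencies $\omega=\omega_{j,1},\dots,\omega_{j,q}$ that are multiples of $q$. Let
$$
\tilde U(\xi)=V(\xi)+\sum_{j\ge j_0}\eta_ju_j(\xi).
$$

We next stretch the circle slightly. For each $j$ divide it into $m_j$ equal \emph{blocks}, and let $B_j(\xi)$ be the block containing $\xi$. Put
\begin{equation}
\Lambda(\xi)=\prod_{j\ge j_0}\Big[1+(1-u_j(\xi))_+\sum_{l=0}^{D_j}y_{B_j(\xi),l}\,u_j(\xi)^l\Big].
\label{stretch}
\end{equation}
The coefficients $y$ of level $j$ are independent and uniform on $[-\gamma_j,\gamma_j]$, where $\gamma_j=\epsilon_j/(D_j+1)$. The potential is
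$$
U=\tilde U\circ\Phi^{-1},\qquad x=\Phi(\xi)=\int_0^\xi\Lambda\Big/\int_0^1\Lambda .
$$
The randomness of $y$ serves only to prove that a good $U$ exists.

We require $\epsilon_{j+1}\le\epsilon_j/2$, take $j_0\ge2$ large and take $\epsilon_{j_0}$ small. Then $1/2\le\Phi'\le2$ and $\max|U-V|<\delta$. Moreover $x$ and $x+d$ always lie in different arcs. From now on $u_j$ and $V_j=V+\sum_{i<j}\eta_iu_i$ are regarded as functions of $x$. We have
\begin{equation}
\begin{gathered}
0\le U-V_j\le4\eta_j,\qquad U-V_j\le2\eta_j\ \text{ where }u_j\le1,\\
U-V_j\ge3\eta_j\ \text{ at the tips of the spikes of level }j.
\end{gathered}
\label{heights}
\end{equation}
Choose $b_j\le\eta_j^3$ so that, for all $y$, $V_j$ varies by less than $\eta_j/2$ over a distance $2b_j$. This number depends only on the levels below $j$. Within a distance $b_j$ of a given point, the speed in a flight changes by at most $3\lambda_j$.

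The levels are chosen one after another. Each frequency is taken large compared with everything chosen before it. Level $j$ may also impose requirements on later levels. Each level receives only finitely many requirements, all of the form ``small enough'' or ``large enough''.

\begin{lemma}
Fix the levels below $j$ and $\theta>0$. If $\epsilon_j$ is small enough, then for any $h>0$ the frequencies can be taken so large that the following holds for all $y$. For $x$ uniform in any interval of length at least $h$, the law of
$$
\big(u_j(x),\ (U-V_{j+1})(x),\ (U-V_j)(x+d)\big)
$$
is within Prokhorov distance $\theta$ of the \emph{ideal law}. The latter is the law of $(u,A,A')$, where $A=\sum_{i>j}\eta_iu^{(i)}$, $A'=\sum_{i\ge j}\eta_iu'^{(i)}$, and all $u,u^{(i)},u'^{(i)}$ are independent with density $\rho$.
\end{lemma}

\begin{proof}
Cut the interval into short pieces on which, both at $x$ and at $x+d$, the arc does not change and the factors of (\ref{stretch}) below level $j$ are constant up to a relative error $\epsilon_j$. Very short pieces may be neglected. The other factors have product $1+O(\epsilon_j)$.

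At precision $\theta$ only a number of levels depending on $\theta$ matters. Their phases at $x$ and $x+d$ all have different frequencies, because the arcs differ. Order the phases by frequency. Each makes many turns, at a speed constant up to a factor $1+O(\epsilon_j)$, while the slower ones hardly move. So they are nearly independent and uniform. The spikes have probability $O(\epsilon_j)$.
\end{proof}

\paragraph{Decomposition of the flux.}
Let $\mathcal R=v_2\partial_1-v_1\partial_2$, where $\partial_i=\partial/\partial v_i$. The starting point is the identity
\begin{equation}
pJ=\mathcal R\,(p^3/6).
\label{rot}
\end{equation}
Fix $k\ge j_0$. For a collision, let $i$ be the least integer $\ge k$ such that both adjacent gaps are at least $\eta_i^3$. Only levels $j\ge i$ will be used for this collision.

Take smooth even functions $\alpha,\zeta$ with values in $[0,1]$. Let $\alpha(v)=0$ for $|v|\le20$ and $\alpha(v)=1$ for $|v|\ge40$. Let $\zeta(v)=1$ for $|v|\le1/2$ and $\zeta(v)=0$ for $|v|\ge1$. Put $\alpha_j(v)=\alpha(v/\lambda_j)$ for $j\ge i$, and $\alpha_{i-1}=0$. In the half-plane $p>0$ define
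\begin{align*}
6\Theta_j&=(v_1)_+^3(\alpha_j-\alpha_{j-1})(v_1)\,\zeta(v_2/\lambda_j)+(-v_2)_+^3(\alpha_j-\alpha_{j-1})(v_2)\,\zeta(v_1/\lambda_j),\\
\Psi&=p^3/6-\textstyle\sum_{j\ge i}\Theta_j,\\
\Psi_j&=(\chi_j-\chi_{j-1})\Psi,\qquad\chi_j=\alpha_j(v_1)\alpha_j(v_2)\alpha_j(p).
\end{align*}
With $S=S(u_j(x))$, define $f_j^\pm$ and $f_j^0$ by
\begin{equation}
\begin{gathered}
pf_j^+=v_2\partial_1\Psi_j-\frac{v_1v_2S\Psi_j}{\eta_j},\qquad
pf_j^-=-v_1\partial_2\Psi_j+\frac{v_1v_2S\Psi_j}{\eta_j},\\
pf_j^0=\mathcal R\Theta_j ,
\end{gathered}
\label{f}
\end{equation}
and set them to zero for $j<i$. Where $v_1v_2\ne0$ we have $p^3/6=\sum_j(\Psi_j+\Theta_j)$, a locally finite sum. So (\ref{rot}) gives
\begin{equation}
J=\sum_{j\ge k}(f_j^++f_j^-+f_j^0).
\label{dec}
\end{equation}

These terms have three useful properties. First, time reversal replaces the incoming velocities by $(-v_2,-v_1)$. It leaves $\Psi_j$ invariant, so
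\begin{equation}
f_j^-(v_1,v_2)=-f_j^+(-v_2,-v_1).
\label{rev}
\end{equation}
Second, vary $u=u_j(x)$ at fixed incoming energies, keeping the other contributions to the potential fixed. Then $dv_1/du=-\eta_j/v_1$, and
\begin{equation}
\frac{p\,f_j^+}{v_1v_2}\,\rho(u)=-\frac1{\eta_j}\frac{d}{du}\big(\rho\,\Psi_j\big).
\label{total}
\end{equation}
Third, $f_j^0\ne0$ only if one speed is at most $\lambda_j$ and the other is at least $20\lambda_j$. There $\Theta_j$ is even in the small velocity, so $pf_j^0$ is odd in it.

We now estimate their size. Put $v_*=\min(|v_1|,|v_2|,p)$ and $\Xi=1+|v|/\lambda_i$, where $|v|^2=v_1^2+v_2^2$. On the support of $\Theta_j$ we have $p\ge|v|/2$, and for $j>i$ also $|v|\asymp\lambda_j$. Hence $|\Psi|\le Cp^3$ and $|\nabla\Psi|\le Cp^2\Xi$. By construction $\Psi$ vanishes on the two half-axes, so also $|\Psi|\le Cp^2v_*\Xi$.

For $j>i$ the support of $\Psi_j$ lies in $20\lambda_j\le v_*\le80\lambda_j$. Using $|v_1v_2|\,p\le Cv_*|v|^2$, we find that each function in (\ref{f}) obeys
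$$
|f_j|\le C|v|^2\,\Xi^2(1+|S|),
$$
and for $j>i$ vanishes unless $v_*\le80\lambda_j$. Let $\|\cdot\|$ be the norm in $L^2(\nu)$. Gaussian integration shows that collisions with a given $i$ contribute at most $CT^{9/4}\eta_i^{-1}$ to $\|f_i\|$. For $j>i$ they contribute at most $\lambda_j^{1/2}$ times this to $\|f_j\|$. If $i>k$, one adjacent gap is shorter than $\eta_{i-1}^3$, which gives a further factor $C\eta_i^{3/2}$. Summing over $j$ and $i$,
\begin{equation}
\sum_{j\ge k}\big(\|f_j^+\|+\|f_j^-\|+\|f_j^0\|\big)\le CT^{9/4}\eta_k^{-1},
\label{norm}
\end{equation}
with $C$ as in the Theorem.

\paragraph{The bound.}
Let $M_n[f]$ be the sum of $f$ over the collisions on bond $n$ during $(0,t]$. The following statement replaces the random phase assumption. It says that different collisions contribute almost orthogonally, and it is proved in Section 4.

\begin{proposition}
The levels can be chosen so that, for each $j\ge j_0$, the following holds with probability at least $1-2^{-j}$ in $y$. For all $j_0\le k\le j$, $t\le t_j$, $(T,P)\in\mathcal K_j$, $N\ge1$, and $f=f_j^+$ or $f_j^0$,
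\begin{equation}
\frac1N\Var\sum_{n=1}^NM_n[f]\le t\|f\|^2+4^{-j}.
\label{orth}
\end{equation}
\end{proposition}

\begin{proof}[Proof of the Theorem]
Since $\sum_{j\ge j_0}2^{-j}<1$, some $y$ satisfies (\ref{orth}) for all $j$. Fix it. By (\ref{rev}) and time reversal, (\ref{orth}) holds for $f_j^-$ too. By (\ref{flux}) and (\ref{norm}), the series (\ref{dec}) summed over collisions converges to $X_n$ in $L^1$. For $t\le t_k$ and $(T,P)\in\mathcal K_k$, Minkowski's inequality gives
$$
\Big(\frac1N\Var\sum_{n=1}^NX_n\Big)^{1/2}\le CT^{9/4}\eta_k^{-1}\sqrt t+3\sum_{j\ge k}2^{-j}.
$$
For $t\ge1$ this is (\ref{main}).
\end{proof}

\begin{proof}[Proof of Corollary 1]
Let the $\mathcal K_k$ exhaust all pairs $(T,P)$, and choose $t_k\to\infty$ with $g(t)\ge k\,16^{k+1}$ for $t\ge t_k$. For $t_k\le t\le t_{k+1}$ and large $k$, (\ref{main}) gives $\kappa(t)\le C'g(t)/k$. The constant $C'$ is bounded on compact sets of $(T,P)$.
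\end{proof}

\begin{proof}[Proof of Corollary 2]
We first show that $\kappa(t)$ is continuous in $(U,T,P)$, with the uniform norm on $U$. By Lemma 1 and the moment bounds it suffices to prove convergence in probability of $X_n$ in a fixed box. The densities (\ref{gibbs}) converge in $L^1$.

By (\ref{flux}), the number of flights and their values of $Z(E)$ are bounded in probability, uniformly in $U$. Almost surely no flight has an energy equal to one of the countably many local extreme values of the limiting potential. Orbits of such flights converge. Their travel times converge too, because a bound on $Z(E)$ makes $(E-U)^{-1/2}$ uniformly integrable. Transversal collisions are stable, so induction on the collisions proves continuity.

It follows that the sets $\bigcup_{t>m}\{U:\max_{\mathcal K_m}\kappa(t)<g(t)/m\}$ are open. They are dense by the preceding proof, and Baire's theorem applies. The limit of $\kappa(t)/t$ exists because $\sqrt{t\kappa(t)}$ is subadditive. The last assertions follow with $g(t)=\ln(2+t)$.
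\end{proof}

\section{Verification of the random phase assumption}

\paragraph{Histories.}
Consider an $L$-box. Its state $z$ includes the positions of the two adjacent frozen particles, the left one taken in $[0,1)$, and $H$ includes their potential energy. Let $\Omega$ be the invariant set on which the walls are at most $R$ apart and $H\le R$. Speeds on $\Omega$ are bounded by some $v_{\max}$. Lebesgue measure on $\Omega$ is comparable to the Gibbs measure, so flux estimates apply to it.

We write $\langle\cdot\rangle$ for the integral over $z\in\Omega$ followed by the average over $y$. We also allow a second, independent copy $z'\in\Omega$ in the same potential. In that case $\langle\cdot\rangle$ includes the integral over $z'$, and the whole evolution of $z'$ on $[0,t]$ counts as earlier than that of $z$.

Fix a level $j$. The \emph{record} of a collision consists of its bond, the two velocities, the two positions in both coordinates $x$ and $\xi$, and the list of thresholds $\eta_l^3$, $l\le j$, exceeded by both adjacent gaps. The \emph{history} of a collision $c$ of $z$ consists of the initial states and their energies, the records of all earlier collisions, and the energies of all flights begun before $c$. A history is \emph{$Q$-regular} if it has at most $Q$ flights and their energies differ pairwise by at least $1/Q$.

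For each of the two colliding particles put $e=E-V_j$, evaluated at its position, and $\tilde v=\operatorname{sign}(v)\sqrt{2e}$. A collision is \emph{admissible} if both adjacent gaps are at least $\eta_j^3$ and it is of one of two kinds.
\begin{itemize}
\item \emph{First kind:} $|\tilde v_1|$, $|\tilde v_2|$ and $\tilde v_1-\tilde v_2$ are all at least $10\lambda_j$. The left particle is called the \emph{runner}.
\item \emph{Second kind:} $\tilde v_1\ge10\lambda_j$ and $e_2\le\frac52\eta_j$, or the mirror image of this. The fast particle is the runner. By (\ref{heights}) the slow one is trapped between neighbouring spikes of level $j$.
\end{itemize}
In both cases, within a distance $b_j$ of the collision the runner has speed at least $7\lambda_j$ and the relative velocity is at least $4\lambda_j$. Every collision with $f_j^+\ne0$ is of the first kind. Every collision with $f_j^0\ne0$ is of the second kind, unless the slow particle is on a spike.

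Let $c_s$ be the collision that the same two flights would produce if the runner were delayed by a small time $s$. For a function $W$ of the history and the record, put
$$
\overline W(c)=\frac1{s_0}\int_0^{s_0}W(c_s)\,ds ,
$$
where the history, the bond and the list of thresholds are held fixed.

\begin{lemma}
Fix the levels below $j$, $Q\ge1$ and $\theta>0$. One can choose $Z_0$, $D_j$ and $m_j$, and then take $\epsilon_j$ small, $s_0$ small and the frequencies large, in this order, so that the following holds for $L,R,t\le Q$. If $|W|\le1$, and $W$ vanishes unless the collision is admissible with $Q$-regular history, then
\begin{equation}
\Big|\Big\langle\sum_cW(c)\Big\rangle\Big|\le\theta+\Big\langle{\sum_c}'\,|\overline W(c)|\Big\rangle .
\label{avg}
\end{equation}
The sums run over collisions in $(0,t]$. The primed sum contains only admissible collisions with $Q$-regular history for which $Z(E)\le Z_0$ for both particles and all $c_s$ are admissible.
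\end{lemma}

\begin{proof}
Give the admissible collisions with $Q$-regular history the measure $\langle\sum_c\cdot\rangle$. Each initial state contributes at most $Q$ of them. We discard several sets whose measure is as small as we wish, uniformly in the levels $\ge j$. Constants may depend on $Q$ and $j$.

\emph{Step 1: a quiet approach.} The set of energies with $Z(E)>Z_0$ has measure $O(1/Z_0)$. By (\ref{flux}) we may therefore assume $Z(E)\le Z_0$ for all flights. We may also assume, with a small fixed margin, that:
\begin{itemize}
\item the inequalities defining admissibility are strict, and the time of $c$ is away from $0$ and $t$;
\item at the time of $c$ all other gaps are open;
\item at every collision the adjacent gaps are away from the thresholds.
\end{itemize}
Then there is a small $\varrho>0$ such that the runner covers the last distance $2\varrho$ before $c$ monotonically. During this time no collision occurs anywhere in its box.

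\emph{Step 2: an unused block.} Attach to $c$ each block $B$ of level $j$ that lies between the distances $\varrho$ and $2\varrho$ behind the runner. Give the pair $(c,B)$ the weight $|B|/\varrho$, where $|B|$ is the length in $x$. When blocks are short the weights add up to nearly 1. Positions are compared modulo 1.

Mark the initial positions, the walls, the positions of the particles in $c$ and in all earlier collisions, and the ends of the orbits of all flights in the history. There are $O(Q)$ marks. Discard the pairs for which $B$ is within $\sigma$ of a mark or of an end of the allowed stretch. Their relative weight is $O(Q\sigma/\varrho)$, which is small for small $\sigma$. In a remaining pair, no flight of the history starts, turns or collides near $B$.

\emph{Step 3: no near misses.} Divide $[0,t]$ into windows of length $\Delta t$, with $v_{\max}\Delta t$ much smaller than $\sigma$ and the margins. Let $a\le v_{\max}\Delta t$. A \emph{near miss} is a window in which a particle with an orbit of length at least $\sigma$ has no collision, although its gap to a moving neighbour drops below $a$. By stationarity we can estimate one window at a time.

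The gap in question is initially $O(\Delta t)$. States with a second such gap have measure $O(\Delta t^2)$. There are $O(1/\sigma)$ long orbits at each energy and $dx\,dv=dE\,d\tau$. So states in which, in addition to the small gap, the particle turns during the window have measure $O(\Delta t^2/\sigma)$.

In the remaining states both particles fly freely and ours moves monotonically. Fix its energy, orbit and direction, and the state of the neighbour. The minimal gap is then a monotone function of the phase $\tau$. By (\ref{holder}) it changes by at least $a$ when $\tau$ changes by $Ca^{1/3}$. So the near-missing phases lie in an interval of this length. Summing over windows, near misses have measure
$$
O\big(\Delta t/\sigma+a^{1/3}/(\sigma\Delta t)\big).
$$
We choose $\Delta t$ and then $a$ small, and discard them.

\emph{Step 4: a selective delay.} Let $E_0$ be the energy of the runner. Let $E_1,\dots,E_m$ be the other energies in the history that exceed $\max_BU$. The quantities
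$$
\mathcal T(\infty)=\int_B\Lambda\,d\xi,\qquad\mathcal T(E)=\int_B\frac{\Lambda\,d\xi}{\sqrt{2(E-\tilde U)}}
$$
are affine functions of the coefficients $y_B$ of this block. Divided by $\int_0^1\Lambda$, they are the length of $B$ and the time needed to cross it. Let $N_B\ge1$ be the number of crossings of $B$ in the current flight of the runner. We claim that there is a vector $Y$, with $|Y|\le C/|B|$, such that the shift
\begin{equation}
y_B\mapsto y_B+sY
\label{shift}
\end{equation}
preserves $\mathcal T(\infty),\mathcal T(E_1),\dots,\mathcal T(E_m)$ and increases the crossing time at energy $E_0$ by $s/N_B$.

Take $m_j$ so large that $V_j$ is nearly constant on $B$, and put $e_l=E_l-V_j$. Since $B$ contains spikes, $e_l\ge2.9\eta_j$. The stretching acts only where $U-V_j\le2\eta_j$, so the integrands are regular there. By Lemma 2 the matrix of our linear system, divided by $|B|$, is arbitrarily close to the matrix with entries
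$$
\int_0^1u^n(1-u)\,h(u)\,\rho(u)\,du,\qquad0\le n\le D_j .
$$
Here $h$ runs over the functions $1$ and $\Gamma(e_l-\eta_ju)$, $0\le l\le m$, where
$$
\Gamma(e)=\mathbf E\,[2(e-A)]^{-1/2}=\int_0^\infty e^{-ew}\,\frac{\mathbf E\,e^{wA}}{\sqrt{2\pi w}}\,dw
$$
and $A$ has the ideal law.

These functions are linearly independent on $(0,1)$. Indeed, a linear relation continues analytically to all $u<0$. The limit $u\to-\infty$ removes the constant, and uniqueness of the Laplace transform leaves a relation among the distinct exponentials $e^{-e_lw}$, which must be trivial.

Polynomials are dense, so the matrix has full row rank for large $D_j$. The bounded, $1/Q$-separated tuples $(e_0,\dots,e_m)$ with $m<Q$ form a compact set. Hence one $D_j$ and one bound on the right inverse serve for all of them. This proves the claim. We take for $Y$ the solution of least norm.

\emph{Step 5: the history is unchanged.} Take $|B|$ and then $s_0$ so small that $|B|+v_{\max}s_0$ is much smaller than $a$, $\sigma$ and the margins. Let $0\le s\le s_0$. The shift (\ref{shift}) preserves the length of $B$, so it does not alter $U$ or $\Phi$ outside $B$.

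Follow the collisions in order. Every flight other than the current flight of the runner crosses $B$ in the same time as before. It is displaced only while inside $B$, and by at most $|B|$. The runner is displaced, by at most $|B|+v_{\max}s$, only after it first enters $B$ in its current flight.

By Step 2, before the window containing $c$ a particle is displaced only in windows in which it has no collision, and its orbit is longer than $\sigma$. By Step 3 its gaps there are at least $a$, so no new collision appears. The window containing $c$ is covered by Step 1. All earlier collisions thus keep their times and records. The runner leaves $B$ for the last time with total delay $s$, so $c$ becomes $c_s$. This collision is admissible, has the same history, and is still attached to $B$.

\emph{Step 6: the shift preserves measure.} Fix the initial states, the block $B$ and all coefficients other than $y_B$. Fix also the ordinal number of $c$, the ordinal number of the runner's flight, and $N_B$. The shift preserves these labels.

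The collisions of the history take place outside $B$ and do not involve the runner's current flight. Hence, among the retained $y_B$, each energy in the history is a function of $\mathcal T(\infty)$ and of the values $\mathcal T(E)$ for the preceding flights other than that one. The history is therefore found by evaluating a sequence of affine functions of $y_B$, each selected according to the values of the earlier ones.

Apply Fubini's theorem to one evaluation at a time. It decomposes Lebesgue measure into Lebesgue measures on the resulting affine subspaces. On each subspace $Y$ is constant and parallel to it. So (\ref{shift}) is injective and preserves Lebesgue measure.

It remains to keep $y_B$ in its cube. For each $y$, the pairs with a given block have measure $O(|B|)$ by (\ref{flux}). Discarding the $y_B$ within $Cs_0/|B|$ of the boundary of the cube therefore costs $O(m_js_0/\gamma_j)$, which is small for small $s_0$.

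We have mapped all but a small part of the set of pairs $(c,B)$ into that set, injectively and preserving measure. The image thus also misses only a small part. So, up to $\theta$, $\langle\sum_cW(c)\rangle$ equals the integral of $W(c_s)$ over the retained pairs. Averaging over $s$ gives (\ref{avg}).
\end{proof}

\paragraph{The two averages.}
For a collision of the first kind, a delay moves the collision point according to $ds=p\,dx/(v_1v_2)$. The factor $p/|v_1v_2|$ is bounded above and below. So the point sweeps an interval $I$ of length comparable to $s_0$, and
\begin{equation}
\overline W=\int_IW\frac{p\,dx}{|v_1v_2|}\Big/\int_I\frac{p\,dx}{|v_1v_2|}.
\label{first}
\end{equation}
The incoming energies are constant on $I$, and $V_j$ is nearly constant at $x$ and $x+d$. The frequencies are chosen after $s_0$, so Lemma 2 applies to $I$.

For a collision of the second kind, let $\tau$ be the time along the orbit of the trapped particle and let $v$ be the velocity of the runner. Then
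\begin{equation}
ds=p\,d\tau/|v| .
\label{second}
\end{equation}
The record is periodic in $s$, with the period of the trapped motion. By (\ref{holder}) this period is $O(\omega_{j,1}^{-1/3})$, which can be made much less than $s_0$. So $\overline W$ is arbitrarily close to the average over one period.

\begin{lemma}
Given $j$, $L$, $R$, $t$ and $\theta>0$, there are $Q$ and a requirement on one level $K>j$ that ensure the following. Outside a set of $\langle\cdot\rangle$-measure $\theta$, the entire history of both copies up to time $t$ is $Q$-regular. The numbers $Q$ and $K$ do not depend on the parameters of the levels $\ge j$.
\end{lemma}

\begin{proof}
By (\ref{flux}), outside a small set there are at most $N_0$ flights, with $N_0$ independent of the potential. Collisions that are not of the first kind at level $K$ have flux $O(\lambda_K)$. For large $K$ we may assume that there are none. For large $Q$ the initial energies are $1/Q$-separated outside a small set.

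A collision produces the energies $E_1+\Delta$ and $E_2-\Delta$, where $E_1,E_2$ are the incoming energies and $\Delta=U(x+d)-U(x)$. Let $W$ be the indicator that the collision is of the first kind at level $K$, that its history is $Q$-regular with at most $N_0$ flights, and that the new energies destroy the separation. The last condition confines $\Delta$ to $O(N_0)$ intervals of length $O(1/Q)$.

Under the ideal law $\Delta$ has density at most $C/\eta_K$. By (\ref{first}) and Lemma 2 with precision $1/Q$, we get $\overline W\le C_KN_0/Q$, where $C_K$ does not depend on $Q$. Apply Lemma 3 at level $K$, first to the copy $z'$ alone and then to $z$. The first loss of separation has measure at most $C_K'N_0^2/Q$ plus an arbitrarily small error. Choose $Q$ large, and require level $K$ to satisfy Lemmas 2 and 3 with this $Q$ and these precisions.
\end{proof}

\begin{proof}[Proof of the Proposition]
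Fix the levels below $j$, and let $f=f_j^+$ or $f_j^0$. All estimates below are uniform in the levels $\ge j$, in $t\le t_j$ and in $(T,P)\in\mathcal K_j$.

\emph{Moments.} Go back in time from a collision with $f\ne0$. Until one of the two particles or one of their two neighbours has travelled $b_j/2$, the adjacent gaps stay open and the relative velocity stays positive. So the number of such collisions on a bond is at most $1+2/b_j$ times the total path length of four particles. This has Gaussian tails. Also, for every $r\ge1$,
$$
\mathbf E\max_c|f(c)|^r\le t\int|f|^r\,d\nu\le C_r .
$$
Hence all moments of $M_n[|f|]$ are bounded, in the chain and in the boxes.

\emph{Reduction to a box.} By Lemma 1, the covariances of $M_0[f]$ and $M_n[f]$ with $|n|>L_0$ have a negligible sum when $L_0$ is large. For $|n|\le L_0$, (\ref{flux}) gives
$$
\Cov(M_0[f],M_n[f])\le\mathbf E\,M_0[f]M_n[f]=\delta_{0n}\,t\|f\|^2+\mathbf E\,O_n .
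$$
Here $O_n$ is the sum of $f(c)f(c')$ over distinct collisions, $c$ on bond 0 and $c'$ on bond $n$. It suffices to make every $|\mathbf E\,O_n|$ smaller than a prescribed number, with high probability in $y$.

By Lemma 1 and the moment bounds we may pass to an $L$-box and restrict to $\Omega$, with $L$ and $R$ large. A change of $t$ by $h$ changes $\mathbf E\,O_n$ by $O(h^{1/2})$, so finitely many $t$ suffice. The densities (\ref{gibbs}) on $\Omega$ are functions of the wall positions and of $H$, and as such they form a bounded equicontinuous family. They are uniformly approximated by finitely many fixed functions $\varphi$. There are also finitely many $k$.

By Chebyshev's inequality it is now enough to make
\begin{equation}
\mathbf E_y\Big(\int_\Omega O_n\varphi\,dz\Big)^2=\Big\langle\sum_cf(c)\,G(c)\Big\rangle
\label{two}
\end{equation}
arbitrarily small for each of finitely many choices. On the right we have introduced the second copy and grouped the pairs in $O_n(z)$ by their later collision $c$. Thus $G$ is $O_n(z')\varphi(z')\varphi(z)$ times a sum of $f$ over earlier collisions. It depends only on the history and the bond of $c$.

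\emph{Averaging.} By the moment bounds and Lemma 4, we may restrict (\ref{two}) to $Q$-regular histories and to bounded $G$, with a small error.

Let $f=f_j^+$. Replace $S$ by a continuous function with compact support in $(0,1)$ that is close to $S$ in $L^1(\rho)$. By (\ref{flux}) the error is small. Now $W=fG$ is bounded and Lemma 3 applies to a constant multiple of it. The factor $G$ is constant in the average (\ref{first}). By Lemma 2, the average of $f$ is arbitrarily close to its value under the ideal law. With the original $S$ that value is zero, because (\ref{total}) is a total derivative and $\rho(0)=\rho(1)=0$. With the modified $S$ it is as small as we wish.

Let $f=f_j^0$. Collisions with the slow particle on a spike have flux $O(\epsilon_j)$, so we may restrict to admissible collisions of the second kind and apply Lemma 3. By (\ref{second}), the average of $f$ over one period is proportional to $\oint pf\,d\tau/|v|$. The trapped particle passes each point once in each direction. The velocity $v$ of the runner depends only on that point, while $pf$ is odd in the velocity of the trapped particle. So the integral vanishes.

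In both cases $|\overline W|$ is uniformly as small as we wish on the primed sum, which has at most $Q$ terms. By (\ref{avg}), the quantity (\ref{two}) is arbitrarily small.

The choices were made in the following order: $L_0$, $L$, $R$ and the finite families; then $K$ and $Q$; then the truncations; then $D_j$, $m_j$, $\epsilon_j$, $s_0$ and the frequencies. Requirements inherited from earlier levels only increase $Q$ or sharpen the precisions. Lemma 3 at a given level asks nothing of later levels beyond Lemma 2. So the choices can be made successively for all $j$.
\end{proof}

\section{Conclusion}

We have proved an upper bound on heat transport in the deterministic chain of hard particles on a periodic substrate. It covers every diameter that is not a multiple of the period, and all temperatures and pressures. Arbitrarily close to any continuous potential, including the piecewise linear and sinusoidal ones of \cite{gs}, there is a potential whose conductivity grows more slowly than any function prescribed in advance. For a generic continuous potential, both ballistic transport and power-law divergence are excluded. The random phase argument has been replaced by a proof, and the law $T^{5/2}/F$ appears as an upper bound.

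The result stops short of Fourier's law. The bound (\ref{main}) diverges, although as slowly as we wish, and we give no lower bound. The potentials are only continuous, and the theorem does not cover the two potentials of \cite{gs} themselves or their scaling laws in $d$. The slow divergence enters because each level of ripples supplies independent phases for a finite time only, and the next level is weaker. To remove it, one would have to show that the chaos of the collisions keeps the phases of a fixed level random for all time.

\end{document}
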